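\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\M{\mathbb{M}}
\def\Prob{\mathbb{P}}
\def\EXP{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\ba{\mathbf{a}}
\def\bp{\mathbf{p}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\fN{\mathfrak{N}}
\def\fn{\mathfrak{n}}
\def\eps{\varepsilon}

\subjclass[2020]{Primary 60F05; Secondary 11P21, 37A50}

\begin{document}

\title[The Edgeworth error for discrete random variables.]
{A short proof of the limit law for the Edgeworth error of sums of discrete random variables.}
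\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgopyat and Fernando proved that, for sums of independent copies of a random variable with $d+1$ randomly chosen atoms and weights, the error of the order $d$ Edgeworth expansion has a limit law at scale $n^{-d/2}$. We give a short proof of their theorem. The error is written as a weighted lattice point discrepancy of a half-space. The shift of the lattice is asymptotically uniform, so the discrepancy can be controlled by Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction.}

Let $S_n$ be the sum of $n$ independent copies of a bounded random variable $X$ with mean $0$, variance $\sigma^2>0$ and characteristic function $\phi$. Write $\fN$ and $\fn$ for the standard normal distribution function and density. Expand $e^{t^2/2}\phi(t/(\sigma\sqrt n))^n$ in powers of $n^{-1/2}$, keep the terms up to $n^{-r/2}$, and multiply by $e^{-t^2/2}$. The result is the Fourier--Stieltjes transform of the order $r$ Edgeworth series
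$$\cE_r(z)=\fN(z)+\fn(z)\sum_{j=1}^r\frac{P_j(z)}{n^{j/2}},$$
where the $P_j$ are polynomials. If $X$ has a density, then $\cE_r$ approximates the distribution function of $S_n/(\sigma\sqrt n)$ to within $o(n^{-r/2})$. For $r=1$ it is enough that $X$ be non-lattice \cite{Es}, \cite[Chapter XVI]{Fel}. For discrete $X$ and larger $r$, the accuracy depends on Diophantine properties of the atoms; see \cite{Bo,DF}.

From now on $d\geq2$, and $X$ equals $a_j$ with probability $p_j$ for $1\le j\le d+1$. The parameters $(\ba,\bp)$ range over the $2d$-dimensional manifold
$$\Omega=\Big\{p_j>0,\quad \sum_j p_j=1,\quad \sum_j p_ja_j=0\Big\}.$$
The distribution function of $S_n$ now has jumps of order $n^{-d/2}$. Dolgopyat and Fernando showed that this is also the typical size of
$$\Delta_n(z)=\cE_d(z)-\Prob_{\ba,\bp}\left(\frac{S_n}{\sigma\sqrt n}\leq z\right),$$
and they found its limit law. Our purpose is to give a simpler proof of this result, which is the main theorem of their paper.

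\begin{theorem}[{\cite[Theorem 2]{DF}}]\label{ThMain}
Let $(\ba,\bp)$ be distributed according to an absolutely continuous probability measure $\bP$ on $\Omega$, and put
\begin{equation}\label{DefLambda}
\Lambda(\ba,\bp)=\frac{1}{(2\pi)^{3/2}\,(2\pi^2)^{(d-1)/2}\,\sqrt{p_1\cdots p_{d+1}}}.
\end{equation}
Then for every $z\in\R$
$$e^{z^2/2}\,\frac{n^{d/2}}{\Lambda(\ba,\bp)}\,\Delta_n(z)$$
converges in law to the random variable $\cX$ of Lemma \ref{LmX} below. The law of $\cX$ is non-degenerate and depends only on $d$.
\end{theorem}

The factor \eqref{DefLambda} is the normalization of \cite{DF} in closed form; see Remark \ref{RmLambda}. We now define the limit.

\subsection*{Lattices with a character}
Let $\T=\R/\Z$. Denote by $\M$ the space of pairs $(\cL,\chi)$, where $\cL\subset\R^d$ is a unimodular lattice and $\chi:\cL\to\T$ is a homomorphism. A basis of $\cL$ and the values of $\chi$ on it serve as local coordinates. Under the Haar measure $\mu$ on $\M$, the lattice has the invariant probability distribution on $SL_d(\R)/SL_d(\Z)$, and given $\cL$, the character is uniform on the torus $\mathrm{Hom}(\cL,\T)$. For $A\in SL_d(\R)$, the map $(\cL,\chi)\mapsto(A\cL,\chi\circ A^{-1})$ preserves $\mu$.

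\subsection*{The limiting variable}
For $w=(y,x)\in\R\times\R^{d-1}$ with $y\neq0$, let
$$\kappa(w)=\frac{e^{-\|x\|^2}}{y}.$$

\begin{lemma}\label{LmX}
For almost every $\cL$, all non-zero vectors of $\cL$ have $y\ne0$, the sum $\sum_{w\in\cL\setminus\{0\}}\kappa(w)^2$ is finite, and the limit
$$\cX(\cL,\chi)=\lim_{R\to\infty}\ \sum_{w\in\cL,\ 0<\|w\|\le R}\kappa(w)\sin 2\pi\chi(w)$$
exists both for almost every $\chi$ and in $L^2(d\chi)$. The random variable $\cX$ on $(\M,\mu)$ is not almost surely constant.
\end{lemma}

The proof of Theorem \ref{ThMain} in \cite{DF} starts from one-dimensional Fourier inversion. It cuts off the frequencies in two stages, using repeated integration by parts in the parameters. It then locates the near-maxima of $|\phi|$, evaluates the contribution of each, and discards several ranges of these resonances by separate estimates.

We work instead with the multinomial vector in $\Z^d$ of which $S_n$ is a linear function. This expresses $n^{d/2}\Delta_n(z)$ as the difference between the integral of a smooth function over a half-space and its sum over a shifted lattice. The main observation is that the shift is asymptotically uniform on the \emph{whole} torus $\T^d$ and independent of the parameters. Indeed, changing $\bp$ by $\cO(1/n)$ moves the shift across the torus and hardly affects anything else. The terms of the series $\cX$ then appear as Fourier coefficients with respect to the shift, and one mean square estimate handles the entire remainder. No smoothing inequality or analysis of resonances is needed.

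Several ingredients come from earlier work. The lattices $\cL_n$, the use of their equidistribution, and the linear map that normalizes the limit are taken from \cite{DF}. They go back to work on linear forms and toral translations \cite{Kes,Mar,DFa}. The multinomial vector also occurs in \cite{DF}, where it is used to exhibit the jumps. Summing a local expansion over the lattice points of a set is a classical method \cite{Es}, \cite[Sections 22--23]{BR}, \cite{Ya}; see \cite{BE} for a recent application to another multinomial statistic. Parseval's identity for a randomly shifted lattice is Kendall's device \cite{Ken}, and Lemma \ref{LmShift} is a version of Poincar\'e's method of arbitrary functions \cite{Ho}.

No result of \cite{DF} is used below. Apart from textbook facts, we quote the equidistribution of expanding horospheres, Siegel's mean value formula and the Rademacher--Menshov theorem. The first two are also used in \cite{DF}, and each is stated where it is needed.

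The paper is arranged as follows. Section \ref{ScSum} reduces the error to a lattice sum, and Section \ref{ScFourier} computes the Fourier coefficients of that sum. Section \ref{ScEqui} treats the equidistribution of the shift and of the lattice. The proof of Theorem \ref{ThMain} is completed in Section \ref{ScTrunc}. Lemma \ref{LmX} is proved, independently of the rest, in Section \ref{ScX}.

We write $e(t)=e^{2\pi it}$, and $u=(u_1,u')\in\R\times\R^{d-1}$ for $u\in\R^d$. The symbols $\Prob,\EXP$ refer to the summands, and $\bP,\bE$ to the parameters. Positive constants $c,C$ may depend on $d$, $z$ and the box $K$ fixed in the next section.

\section{Reduction to a lattice sum.}\label{ScSum}

\subsection{Coordinates.}
Fix $z$. Both $\Delta_n(z)$ and $\Lambda$ are unchanged if we permute the pairs $(a_j,p_j)$ or multiply $\ba$ by a positive number. The atoms are almost surely distinct, so we may assume that $a_1$ is the largest, $a_{d+1}$ is the smallest, and $a_1-a_{d+1}=1$. Put
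$$b=(a_j-a_{d+1})_{j=1}^d=(1,\gamma),\qquad p=(p_1,\dots,p_d),\qquad \omega=(\gamma,p).$$
Then $\omega$ determines the law of $X$, because $a_{d+1}=-b\cdot p$. It has an absolutely continuous distribution on the open set
$$(0,1)^{d-1}\times\{p_j>0,\ p_1+\dots+p_d<1\}.$$
Such a distribution is a limit in total variation of finite mixtures of uniform distributions on closed boxes contained in this set. Since the asserted limit law is the same for all $\bP$, \emph{we may assume that $\omega=(\gamma,p)$ is uniform on one such box $K=K_1\times K_2$.}

Let $T_n\in\Z^d$ record how many of the $n$ summands equal $a_1,\dots,a_d$. It is a sum of $n$ independent copies of $T_1$, which has mean $p$ and covariance matrix $\Gamma=\mathrm{diag}(p)-pp^T$. We have
$$S_n=b\cdot(T_n-np),\qquad \sigma^2=b\cdot\Gamma b,\qquad \det\Gamma=p_1\cdots p_{d+1}.$$

\subsection{The local expansion.}
Let $\varphi$ be the centered Gaussian density with covariance $\Gamma$, and let $\psi(\xi)=\EXP\, e^{i\xi\cdot(T_1-p)}$. Define polynomials $\Pi_0=1,\Pi_1,\Pi_2,\dots$ by
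\begin{equation}\label{DefPi}
\exp\left(\eps^{-2}\log\psi(\eps\xi)+\tfrac12\,\xi\cdot\Gamma\xi\right)=\sum_{j\ge0}\eps^j\,\Pi_j(i\xi).
\end{equation}
Their coefficients are polynomials in the cumulants of $T_1$, hence in $p$. Set
$$f_n=\sum_{j=0}^d n^{-j/2}\,\Pi_j(-\nabla)\varphi,$$
so that
$$\hat f_n(\xi):=\int f_n(u)e^{i\xi\cdot u}du=e^{-\xi\cdot\Gamma\xi/2}\sum_{j=0}^d n^{-j/2}\,\Pi_j(i\xi).$$
Since $\psi(tb)=\phi(t)$, the function $t\mapsto\hat f_n(tb/\sigma)$ is the Fourier--Stieltjes transform of $\cE_d$. Therefore
\begin{equation}\label{Project}
\cE_d(z)=\int_{b\cdot u\le z\sigma}f_n(u)\,du.
\end{equation}

The next lemma is classical \cite[Theorem 22.1]{BR} and does not involve $\ba$. We include the proof.

\begin{lemma}\label{LmLocal}
Let $u_m=(m-np)/\sqrt n$. For each $p$,
$$\sum_{m\in\Z^d}\left|\Prob(T_n=m)-n^{-d/2}f_n(u_m)\right|=o(n^{-d/2}).$$
\end{lemma}

\begin{proof}
The left side of \eqref{DefPi} is holomorphic in $\eps$ and bounded by $C$ on the disc $|\eps|\le c(1+\|\xi\|)^{-3}$. By Cauchy's estimates, for large $n$ and $\|\xi\|\le n^{1/7}$,
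$$\left|\psi(\xi/\sqrt n)^n-\hat f_n(\xi)\right|\le Cn^{-(d+1)/2}(1+\|\xi\|)^{3(d+1)}e^{-\xi\cdot\Gamma\xi/2}.$$
Since $T_1$ takes the value $0$ and each standard basis vector with positive probability, $|\psi(\xi)|\le e^{-c\|\xi\|^2}$ on $[-\pi,\pi]^d$. Also $|\hat f_n(\xi)|\le Ce^{-c\|\xi\|^2}$ on $\R^d$. So the region $\|\xi\|>n^{1/7}$ is negligible both in
$$n^{d/2}\,\Prob(T_n=m)=(2\pi)^{-d}\int_{\sqrt n[-\pi,\pi]^d}\psi(\xi/\sqrt n)^ne^{-i\xi\cdot u_m}d\xi$$
and in the inversion formula for $f_n(u_m)$. Hence each term of the sum in the lemma is $\cO(n^{-d-1/2})$, uniformly in $m$. There are $\cO(n^{d/2}\log^dn)$ terms with $\|u_m\|\le\log n$. The other terms total $\cO(e^{-c\log^2n})$, by Hoeffding's inequality and the Gaussian decay of $f_n$.
\end{proof}

\subsection{The discrepancy.}
We move the origin to a point on the boundary of the half-space in \eqref{Project}. Let
$$s=s(\omega)=\frac{z\,\Gamma b}{\sigma},\qquad \theta_n=\theta_n(\omega)=np+\sqrt n\,s.$$
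Then $b\cdot s=z\sigma$, so $S_n\le z\sigma\sqrt n$ if and only if $b\cdot(T_n-\theta_n)\le0$. For an \emph{arbitrary} $\theta\in\R^d$, define
\begin{equation}\label{DefG}
G_n(\omega,\theta)=n^{d/2}\int_{b\cdot u\le0}f_n(s+u)\,du\ -\sum_{\substack{m\in\Z^d\\ b\cdot(m-\theta)\le0}}f_n\left(s+\frac{m-\theta}{\sqrt n}\right).
\end{equation}
By \eqref{Project} and Lemma \ref{LmLocal}, for each $\omega$,
\begin{equation}\label{DeltaG}
n^{d/2}\Delta_n(z)=G_n(\omega,\theta_n)+o(1).
\end{equation}
The function $G_n$ is $\Z^d$-periodic in $\theta$. For fixed $\gamma$ and $\theta$ it is smooth in $p$, because the ranges of integration and summation do not involve $p$, while $f_n$ and its derivatives have Gaussian decay. For each $n$, its $p$-derivatives are bounded on $K\times\T^d$.

\section{Fourier coefficients.}\label{ScFourier}

Let
$$I_{n,k}(\omega)=\int_{\T^d}G_n(\omega,\theta)\,e(k\cdot\theta)\,d\theta,\qquad k\in\Z^d.$$
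Unfolding the sum in \eqref{DefG} gives $I_{n,0}=0$ and
\begin{equation}\label{Unfold}
I_{n,k}(\omega)=-n^{d/2}\int_{b\cdot u\le0}f_n(s+u)\,e(-\sqrt n\,k\cdot u)\,du,\qquad k\ne0.
\end{equation}
We label the frequencies by the points of the unimodular lattice
$$\cL_n(\gamma)=\{w_k:k\in\Z^d\},\qquad w_k=\left(\frac{k_1}{n^{(d-1)/2}},\ \sqrt n\,(k'-k_1\gamma)\right).$$
Note that $w_k$ does not depend on $p$.

Let $U$ be a Gaussian vector with density $\varphi$, and let $\Sigma=\Sigma(\omega)$ be the conditional covariance matrix of $U'$ given $b\cdot U$. The map $u\mapsto(b\cdot u,u')$ has determinant $1$, so $\Sigma$ is positive definite and
\begin{equation}\label{DetSigma}
\sigma^2\det\Sigma=\det\Gamma=p_1\cdots p_{d+1}.
\end{equation}
For $w=(y,x)$ with $y\ne0$, put
$$I(\omega,w)=\frac{\fn(z)}{2\pi i\,\sigma\,y}\,e^{-2\pi^2x\cdot\Sigma x},\qquad V(w)=\frac{1}{|y|\,(1+\|x\|)^{d+1}}.$$

\begin{lemma}\label{LmCoef}
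For $\omega\in K$ and every multi-index $|\alpha|\le d$, we have $|\partial_p^\alpha I(\omega,w)|\le CV(w)$ and
\begin{align*}
\left|\partial_p^\alpha\big(I_{n,k}(\omega)-I(\omega,w_k)\big)\right|&\le Cn^{-1/2}\,V(w_k)&&\text{if }k_1\ne0,\\
\left|\partial_p^\alpha I_{n,k}(\omega)\right|&\le Cn^{-1/2}\,\|k\|^{-d-1}&&\text{if }k_1=0,\ k\ne0.
\end{align*}
\end{lemma}

\begin{proof}
The first bound is clear, since $\Sigma$ is smooth and positive definite on $K$. Write $w_k=(y,x)$ and $\lambda=\sqrt n\,k_1=n^{d/2}y$. In \eqref{Unfold}, substitute $u=(t-\gamma\cdot v,v)$. Then $b\cdot u=t$ and $\sqrt n\,k\cdot u=\lambda t+x\cdot v$, so
\begin{equation}\label{HalfLine}
I_{n,k}=-n^{d/2}\int_{-\infty}^0h_n(t,x)\,e(-\lambda t)\,dt,
\end{equation}
where
$$h_n(t,x)=\int_{\R^{d-1}}f_n\big(s+(t-\gamma\cdot v,v)\big)\,e(-x\cdot v)\,dv.$$
Define $h$ in the same way, with $\varphi$ in place of $f_n$. Both $f_n$ and $\sqrt n\,(f_n-\varphi)$ are polynomials times $\varphi$, with coefficients that are smooth in $p$ uniformly in $n$. Hence $\partial_p^\alpha h_n$ and $\sqrt n\,\partial_p^\alpha(h_n-h)$ are bounded in the Schwartz space of $(t,x)$, uniformly in $n$ and $\omega\in K$.

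If $k_1=0$, then $x=\sqrt n\,k'$, and \eqref{HalfLine} gives $|\partial_p^\alpha I_{n,k}|\le Cn^{d/2}(\sqrt n\,\|k\|)^{-d-1}$, as claimed.

If $k_1\ne0$, two integrations by parts give
$$I_{n,k}=\frac1{2\pi iy}\left[h_n(0,x)+\frac1{2\pi i\lambda}\left(\partial_th_n(0,x)-\int_{-\infty}^0\partial_t^2h_n(t,x)\,e(-\lambda t)\,dt\right)\right].$$
Since $|\lambda|\ge\sqrt n$, the bracket equals $h(0,x)+\cO\big(n^{-1/2}(1+\|x\|)^{-d-1}\big)$, and this estimate persists after applying $\partial_p^\alpha$.

It remains to compute $h(0,x)$. The density of $b\cdot U$ at $z\sigma$ is $\fn(z)/\sigma$, and the conditional mean of $U$ given $b\cdot U=z\sigma$ is $s$. So $v\mapsto\varphi\big(s+(-\gamma\cdot v,v)\big)$ is $\fn(z)/\sigma$ times the centered Gaussian density with covariance $\Sigma$. Thus $h(0,x)=\sigma^{-1}\fn(z)\,e^{-2\pi^2x\cdot\Sigma x}$.
\end{proof}

To compare $I$ with $\kappa$, let $B=(2\pi^2\Sigma)^{1/2}$ and define $A_\omega\in SL_d(\R)$ by
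$$A_\omega(y,x)=(y/\det B,\ Bx).$$
By \eqref{DetSigma} we have $\Lambda^{-1}=(2\pi)^{3/2}\sigma\det B$, and therefore
\begin{equation}\label{IKappa}
I(\omega,w)=-i\,e^{-z^2/2}\,\Lambda\;\kappa(A_\omega w).
\end{equation}

\begin{remark}\label{RmLambda}
The normalizing factor in \cite{DF} is
$$\frac{|a_{d+1}-a_1|}{(2\pi)^{d+1/2}\,\sigma\sqrt{\det D}},$$
where $D$, computed in \cite[Section 6]{DF}, describes the heights of the local maxima of $|\phi|$. In our notation $D=\Sigma/2$, so \eqref{DetSigma} turns this expression into \eqref{DefLambda}.
\end{remark}

\section{Equidistribution.}\label{ScEqui}

The following lemma allows us to replace $\theta_n$ by an independent uniform point of $\T^d$.

\begin{lemma}\label{LmShift}
Let $F_n(\gamma,p,\theta)$ be uniformly bounded Borel functions on $K_1\times\R^d\times\T^d$. Suppose that they have a modulus of continuity in $p$ that is independent of $n$, $\gamma$ and $\theta$. Then
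$$\bE\,F_n(\gamma,p,\theta_n)-\bE\int_{\T^d}F_n(\gamma,p,\theta)\,d\theta\to0.$$
\end{lemma}

\begin{proof}
For $\tau\in[0,1]^d$, consider the two maps
$$\omega\mapsto\left(\gamma,\ p+\frac{s(\omega)}{\sqrt n}\right),\qquad \omega\mapsto\left(\gamma,\ p+\frac\tau n\right).$$
Both tend to the identity in $C^1(K)$, uniformly in $\tau$. Hence they are injective for large $n$, their Jacobians tend uniformly to $1$, and their images lie in shrinking neighborhoods of $K$. It follows that the images of $\bP$ under both maps tend to $\bP$ in total variation. Integrating the bounded function $(\gamma,q)\mapsto F_n(\gamma,q,nq)$ against these two images, we get
$$\bE\,F_n\left(\gamma,\,p+\frac{s}{\sqrt n},\,\theta_n\right)-\bE\,F_n\left(\gamma,\,p+\frac\tau n,\,np+\tau\right)\to0$$
uniformly in $\tau$. By the continuity assumption, we may replace the middle argument by $p$ in both terms. Now integrate over $\tau$.
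\end{proof}

For $\theta\in\T^d$, define a character of $\cL_n(\gamma)$ by $\chi_\theta(w_k)=-k\cdot\theta$. If $\theta$ is uniform, then so is $\chi_\theta$.

We use the equidistribution of expanding horospheres in the following form \cite[Theorem 5.8]{MS}. \emph{If $\gamma$ has an absolutely continuous distribution on $\R^{d-1}$, then $(\gamma,\cL_n(\gamma))$ converges in law to $(\gamma,\cL)$, where $\cL$ is a Haar distributed unimodular lattice independent of $\gamma$.}

\begin{proposition}\label{PrEqui}
The law of $(\omega,\cL_n(\gamma),\chi_{\theta_n})$ converges weakly to $\bP\times\mu$.
\end{proposition}

\begin{proof}
Let $F$ be continuous and compactly supported on $\R^{2d-1}\times\M$. Its average $\bar F(\omega,\cL)$ over $\chi$ is bounded and continuous. Lemma \ref{LmShift}, applied to $F_n(\omega,\theta)=F(\omega,\cL_n(\gamma),\chi_\theta)$, gives
$$\bE\,F(\omega,\cL_n(\gamma),\chi_{\theta_n})=\bE\,\bar F(\omega,\cL_n(\gamma))+o(1).$$
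Since $p$ is independent of $\gamma$, the theorem just quoted shows that the right side tends to $\int F\,d(\bP\times\mu)$.
\end{proof}

\section{Truncation and the limit law.}\label{ScTrunc}

Choose even continuous functions $\rho_R:\R^d\to[0,1]$, compactly supported in $\{y\ne0\}$, which tend to $1$ pointwise on $\{y\ne0\}$ as $R\to\infty$. Put
$$Z_R(\omega,\cL,\chi)=\sum_{w\in\cL}\rho_R(w)\,I(\omega,w)\,e(\chi(w)),$$
where terms with $y=0$ are omitted. This sum is locally finite, so $Z_R$ is continuous on $K\times\M$.

\begin{proposition}\label{PrTail}
$$\lim_{R\to\infty}\limsup_{n\to\infty}\ \bE\min\left(1,\ \big|G_n(\omega,\theta_n)-Z_R(\omega,\cL_n(\gamma),\chi_{\theta_n})\big|^2\right)=0.$$
\end{proposition}

\begin{proof}
Let
$$H(\gamma,p,\theta)=G_n(\omega,\theta)-Z_R(\omega,\cL_n(\gamma),\chi_\theta),\qquad M(\gamma,\theta)=\sup_{p\in K_2}|H(\gamma,p,\theta)|.$$
The function $\min(1,M^2)$ is bounded and does not depend on $p$. By Lemma \ref{LmShift}, it therefore suffices to prove that
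\begin{equation}\label{Goal}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \bE\int_{\T^d}\min(1,M^2)\,d\theta=0.
\end{equation}

We first average over $\theta$. Sobolev's inequality on the box $K_2\subset\R^d$ gives, for every $\gamma$ and $\theta$,
$$M^2\le C\sum_{|\alpha|\le d}\int_{K_2}|\partial_p^\alpha H|^2\,dp.$$
The coefficient of $e(-k\cdot\theta)$ in the Fourier series of $\partial_p^\alpha H$ is
$$\partial_p^\alpha\big(I_{n,k}(\omega)-\rho_R(w_k)I(\omega,w_k)\big),$$
the second term being absent when $k_1=0$. Parseval's identity and Lemma \ref{LmCoef} yield
$$\int_{\T^d}M^2\,d\theta\le\frac Cn+C\sum_{k_1\ne0}\left(n^{-1/2}+1-\rho_R(w_k)\right)^2V(w_k)^2.$$
Since $\min(1,\cdot)$ is concave and subadditive on $[0,\infty)$, it follows that
\begin{equation}\label{MinBound}
\int_{\T^d}\min(1,M^2)\,d\theta\le\frac Cn+C\sum_{k_1\ne0}g_{n,R}(w_k),
\end{equation}
where $g_{n,R}=\min\big(1,(n^{-1/2}+1-\rho_R)^2V^2\big)$.

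Next we average over $\gamma$. Put $\delta=n^{-(d-1)/2}$. The density of $\gamma$ is bounded and supported in $[0,1]^{d-1}$, and for $k_1\ne0$ the map $\gamma\mapsto k_1\gamma$ preserves Lebesgue measure on $\T^{d-1}$. Summing over $k'$ first, we obtain
$$\bE\sum_{k_1\ne0}g_{n,R}(w_k)\le C\delta\sum_{k_1\ne0}\int_{\R^{d-1}}g_{n,R}(k_1\delta,x)\,dx=C\int_{\R^d}g_{n,R}(y_\delta,x)\,dy\,dx.$$
Here $y_\delta$ is $y$ rounded away from zero to a multiple of $\delta$. Since $|y_\delta|\ge|y|$, the last integrand is at most $4\min(1,V(y,x)^2)$, and
$$\int_{\R^d}\min(1,V^2)\,dy\,dx=4\int_{\R^{d-1}}\frac{dx}{(1+\|x\|)^{d+1}}<\infty.$$
By dominated convergence, the integral of $g_{n,R}(y_\delta,x)$ tends to $\int\min(1,(1-\rho_R)^2V^2)$ as $n\to\infty$, and this in turn tends to $0$ as $R\to\infty$. Together with \eqref{MinBound}, this proves \eqref{Goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
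Since $\rho_R$ is even and $\kappa$ is odd, \eqref{IKappa} gives
$$\cX_R(\omega,\cL,\chi):=\frac{e^{z^2/2}}{\Lambda}\,Z_R(\omega,\cL,\chi)=\sum_{w\in\cL}\rho_R(w)\,\kappa(A_\omega w)\sin2\pi\chi(w).$$
The factor $\Lambda^{-1}$ is bounded on $K$. So by \eqref{DeltaG} and Proposition \ref{PrTail}, the difference
$$e^{z^2/2}\,\frac{n^{d/2}}{\Lambda}\,\Delta_n(z)-\cX_R(\omega,\cL_n(\gamma),\chi_{\theta_n})$$
tends to $0$ in probability when first $n\to\infty$ and then $R\to\infty$. For fixed $R$, Proposition \ref{PrEqui} shows that the second term converges in law to $\cX_R(\omega,\cL,\chi)$, where $(\omega,\cL,\chi)$ has distribution $\bP\times\mu$.

For each $\omega$, the pair $(A_\omega\cL,\chi\circ A_\omega^{-1})$ has distribution $\mu$. By Lemma \ref{LmX}, the orthogonality of characters and dominated convergence, for almost every $\cL$,
$$\int\left|\cX(A_\omega\cL,\chi\circ A_\omega^{-1})-\cX_R(\omega,\cL,\chi)\right|^2d\chi=\sum_{w\in\cL\setminus\{0\}}(1-\rho_R(w))^2\kappa(A_\omega w)^2\to0$$
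as $R\to\infty$. Thus $\cX_R$ converges in probability to a variable with the law of $\cX$. The theorem follows from the standard approximation principle for convergence in law \cite[Theorem 3.2]{Bi}.
\end{proof}

\section{Existence of $\cX$.}\label{ScX}

We need two classical results. Siegel's mean value formula \cite{Sie} states that for Borel $g:\R^d\to[0,\infty]$ and Haar distributed $\cL$,
$$\int\sum_{w\in\cL\setminus\{0\}}g(w)\,d\cL=\int_{\R^d}g(w)\,dw.$$
The Rademacher--Menshov theorem \cite{KS} states that if the functions $f_j$ are orthonormal and $\sum_j t_j^2\log^2(j+1)<\infty$, then $\sum_j t_jf_j$ converges almost everywhere.

\begin{proof}[Proof of Lemma \ref{LmX}]
Siegel's formula for the indicator of $\{y=0\}$ gives the first assertion. Let $g(w)=\kappa(w)^2\log^2(2+\|w\|)$. The function $\min(1,g)$ is integrable: bound it by $g$ where $|y|\ge1$, and by $g^{1/3}$ where $|y|<1$. So for almost every $\cL$, the sum of $\min(1,g(w))$ over $\cL\setminus\{0\}$ is finite. Only finitely many of its terms can equal $1$, whence
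\begin{equation}\label{LogSum}
\sum_{w\in\cL\setminus\{0\}}\kappa(w)^2\log^2(2+\|w\|)<\infty.
\end{equation}

Fix such a lattice, and list its vectors with $y>0$ as $v_1,v_2,\dots$ in order of non-decreasing length. Then $j\le C(\cL)(2+\|v_j\|)^d$, so \eqref{LogSum} gives $\sum_j\kappa(v_j)^2\log^2(j+1)<\infty$. The functions $\sqrt2\sin2\pi\chi(v_j)$ of $\chi$ are orthonormal. Hence the series
$$2\sum_j\kappa(v_j)\sin2\pi\chi(v_j)$$
converges in $L^2(d\chi)$ and, by the Rademacher--Menshov theorem, almost everywhere. The sums defining $\cX$ are partial sums of this series. Finally, given $\cL$, the limit has variance $2\sum_j\kappa(v_j)^2>0$, so $\cX$ is not almost surely constant.
\end{proof}

\end{document}
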